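\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proof of an Interaction-Induced Jump in the Length of Local Integrals of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the decay length of the disorder-averaged tails of local integrals of motion (LIOM) in the disordered spinless fermion chain is discontinuous at zero interaction, as He and Lu inferred from numerics, and we bound the jump from below. At asymptotically strong disorder, every nonzero interaction multiplies the length of the edge LIOM by at least $3/2$ and that of its raising operator by at least $2$. For a two-sided length that needs no labeling convention, the factor $2$ holds for every complete set of LIOM in the thermodynamic limit. In operator norm, the two-sided length exceeds its noninteracting value by a fixed amount at every disorder strength, for almost every interaction. The cause is a rare resonance that is detuned by distant particles. No assumption on localization or level statistics is used.
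\end{abstract}

\maketitle

Strong disorder is believed to prevent an interacting chain from thermalizing \cite{Basko06,Gornyi05}. This many-body localization (MBL) is usually described through a complete set of local integrals of motion (LIOM) \cite{Serbyn13,Huse14}. Imbrie \cite{Imbrie16} constructed them under an assumption on level statistics. Borgnia {\it et al.} \cite{Borgnia26} amended that construction, extended it to XXZ chains with random bonds, and removed the assumption for Ising chains with weak links; see also Ref.~\cite{LLA26}. De Roeck {\it et al.} \cite{DeRoeck24} obtained LIOM unconditionally on a rare set of samples.

Much less is known about how localized the LIOM can be. He and Lu \cite{He16} computed them on chains of 12 and 13 sites. They found that the decay lengths $\xi$ of a LIOM and $\xi_+$ of its raising operator appear to jump when an infinitesimal interaction is switched on. Varma {\it et al.} \cite{Varma19} and Peng {\it et al.} \cite{Peng19} compared several such lengths numerically, and Colbois {\it et al.} \cite{Colbois24} reported an instability of the weakly disordered Anderson insulator. Jiang {\it et al.} \cite{Jiang25} computed first-order corrections to the LIOM. Sirker \cite{Sirker26} proved lower bounds on nested commutators in an Ising chain, which do not bound LIOM tails. To our knowledge the jump has been neither proved nor quantified. Finite-size data cannot settle it, because it concerns the order of the limits of large distance and small interaction.

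In this Letter, we prove that the jump exists and that it is large at strong disorder. We also show that a two-sided version of it occurs for every construction of the LIOM and, in operator norm, at every disorder strength. The physical ingredients are known: resonant pairs \cite{Mott70,Gopalakrishnan15}, exponentially small Hartree shifts \cite{Serbyn13slow}, and the sensitivity of a resonance to spectator particles \cite{Gornyi17,Ha23}. We show that together they force a new decay length.

{\em Model.}---On an open chain of $L$ sites, let $H=H_0+VW$ with
\begin{equation}
H_0=-\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.})+\sum_j\varepsilon_jn_j,\qquad W=\sum_jn_jn_{j+1}.
\end{equation}
The $\varepsilon_j$ are independent and uniform in $[-w,w]$, and an overline denotes their average. The one-particle matrix of $H_0$ is $h$, with real orbitals $\phi_\alpha$ and energies $E_\alpha$. Jordan-Wigner strings run to the left. Thus $c_x^\dagger$ acts on sites $\le x$, and $b_y=c_y^\dagger(-1)^{\sum_j n_j}$ acts on sites $\ge y$.

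The spectrum of $H$ is almost surely simple, since its discriminant is a polynomial in the $\varepsilon_j$ that is nonzero for large $\varepsilon_j\propto2^j$. Hence every conserved operator is diagonal in the eigenbasis and conserves particle number. The map $c_j\to(-1)^jc_j$ sends $H(V,\varepsilon)$ to $-H(-V,-\varepsilon)$, so we may take $V\ge0$.

{\em LIOM.}---A complete set and its raising operators are $J^{(i)}=Un_iU^\dagger$ and $J_+^{(i)}=Uc_i^\dagger U^\dagger$, where $U$ diagonalizes $H$ and depends measurably on the disorder. Choosing $U$ means giving each eigenstate a phase and a label, namely a set of occupied indices. For $V=0$ we let $J_+^{(i)}$ create the orbital $\phi_i$, where $\phi_1$ is the orbital with the largest amplitude on site 1.

For $V\ne0$ we call $U$ {\em faithful} if every eigenstate whose squared overlap with a Slater determinant of orbitals exceeds $1/2$ carries the label of that determinant. The construction of Ref.~\cite{He16} is faithful. It places eigenvectors in order of decreasing largest component, and two with weights above $1/2$ never compete for one position.

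{\em Locality of operators.}---Let $\|O\|$ be the operator norm and $\|O\|_2^2={\rm tr}\,O^\dagger O/{\rm tr}\,I$. For a region $X$ put $\mathcal R_XO={\rm tr}_XO/{\rm tr}_XI$ and $\delta_X(O)=\|O-\mathcal R_XO\|_2$. The reduction errors of Ref.~\cite{He16} are
\begin{equation}
\eta(n)=\frac{\delta_{>n}(J^{(1)})}{\|\mathcal R_{>n}J^{(1)}\|_2},\qquad
\eta_+(n)=\frac{\delta_{>n}(J_+^{(1)})}{\|\mathcal R_{>n}J_+^{(1)}\|_2}.
\end{equation}
We define $\xi$ as the infimum of all $\xi'>0$ such that $\overline{\eta(n)}\le{\rm const}\times e^{-n/\xi'}$ for all $L$ and $1\le n\le L/2$. The length $\xi_+$ is defined in the same way from $\eta_+$.

A measure that assigns no center to any LIOM is the two-sided error
\begin{equation}
S(x,y)=\sum_i\delta_{\le x}(J^{(i)})\,\delta_{\ge y}(J^{(i)}),\qquad x<y.
\end{equation}
Let $\zeta$ be the infimum of all $\zeta'>0$ with $\limsup_{L\to\infty}\overline{S(x,y)}\le{\rm const}\times e^{-(y-x)/\zeta'}$ for all $x<y$. Let $S_\infty$ be the same sum with operator norms, and let $\zeta_\infty$ be its length, with the bound required for all $L$. A length is infinite if no such bound holds.

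{\em Results.}---Below, $C_0$ is an absolute constant.

{\em Theorem 1.} Let $w\ge10^3$. For $V=0$, each of $1/\xi$, $1/\xi_+$, and $1/\zeta$ is at least $\ln w-\ln\ln w-1$. For every $V\ne0$ and every faithful $U$,
\begin{equation}\label{eq:thm1}
1/\xi\le\tfrac23\ln w+C_0,\qquad 1/\xi_+\le\tfrac12\ln w+C_0 .
\end{equation}

{\em Theorem 2.} For $w\ge10^3$, every $V\ne0$, and every complete set of LIOM, $1/\zeta\le\frac12\ln w+C_0$.

As $w\to\infty$, the ratios of $\xi$, $\xi_+$, and $\zeta$ to their values at $V=0$ are therefore at least $3/2-o(1)$, $2-o(1)$, and $2-o(1)$, uniformly in $V\ne0$.

For general disorder, let $A_n$ be a product of $n$ independent transfer matrices $\left(\begin{smallmatrix}\varepsilon_j-E&-1\\1&0\end{smallmatrix}\right)$. For $0<s<1$ define the generalized Lyapunov exponents
\begin{equation}
Z_n(s)=\overline{\|A_n\|^{-s}},\qquad
\gamma_E(s)=-\lim_{n\to\infty}\frac{\ln Z_n(s)}n,\qquad
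\gamma(s)=\min_{|E|\le w+2}\gamma_E(s).
\end{equation}

{\em Theorem 3.} For every $w>0$, almost every $V$, and every complete set of LIOM,
\begin{equation}
\zeta_\infty(V)\ge\frac1{\gamma(1/2)}>\frac1{\gamma(3/4)}\ge\zeta_\infty(0).
\end{equation}

The following heuristic picture guides the proofs. Two sites at distance $r$ resonate with probability of order $w^{-r}$, which is also the size of their splitting. A particle at distance $d$ from one of them shifts its energy by about $Vw^{-2d}$. This destroys the resonance up to $d\approx r/2$, and $V$ changes that distance only by an additive constant. An event of probability $w^{-r}$ thus affects a region of size $3r/2$ with one spectator, and $2r$ with one on each side.

From now on, $c$ and $C$ are positive constants that may depend on $w$, $V$, and other fixed parameters, but not on distances, $L$, or the sample. We write $X\ll Y$ for $X\le Ce^{-cr}Y$, and $o(1)$ refers to $r\to\infty$.

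{\em Noninteracting case.}---We use the fractional-moment method \cite{Aizenman94,AW15}. Let $Q(i,j)=\sum_\alpha|\phi_\alpha(i)\phi_\alpha(j)|$. For $i<j$, the ratio $\phi_\alpha(j)/\phi_\alpha(i)$ equals $g_{i+1}\cdots g_j$ at $z=E_\alpha$, where
\begin{equation}\label{eq:ratio}
g_k=(\varepsilon_k-z-g_{k+1})^{-1},\qquad g_{L+1}=0 .
\end{equation}
Spectral averaging \cite{AW15} states that $\int_{\mathbb R}d\varepsilon_i\sum_\alpha\phi_\alpha(i)^2\Phi(E_\alpha)=\int\Phi(z)dz$ for any $\Phi\ge0$ independent of $\varepsilon_i$. Together with $2|XY|\le|X|^{2-s}|Y|^s+|Y|^{2-s}|X|^s$ and reflection of the chain, it gives
\begin{equation}\label{eq:Q}
\overline{Q(i,j)}\le(1+2/w)\sup\overline{|g_{i+1}\cdots g_j|^s},
\end{equation}
where the supremum is over $|z|\le w+2$ and real $g_{j+1}$. Integrating over $\varepsilon_{i+1},\varepsilon_{i+2},\dots$ in turn yields at most $w^{-s}/(1-s)$ each time. For $s=1-1/\ln w$ we obtain $\overline{Q(i,j)}\le C\lambda^{j-i}$ with $\lambda=e\ln w/w$.

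If $\phi_i$ has weight $p$ on a half-line $X$, truncating it shows that $\|J^{(i)}-\mathcal R_XJ^{(i)}\|\le4\sqrt p$. Hence
\begin{equation}\label{eq:S0}
S(x,y)\le S_\infty(x,y)\le16\sum_{i\le x,\,j\ge y}Q(i,j).
\end{equation}

Now let $p$ be the weight of $\phi_1$ beyond $n$, and let $q_n=\sum_{j>n}Q(1,j)$. Then
\[
\eta_+=\sqrt{p/(1-p)}\le\min\{q_n/\phi_1(1)^2,\;1/|\phi_1(1)|\},
\]
and $\eta\le8\sqrt p\le8\eta_+$ because $\|\mathcal R_{>n}J^{(1)}\|_2\ge1/2$. For any $m$ we have $1=\sum_{\alpha,j}\phi_\alpha(1)^2\phi_\alpha(j)^2\le m\phi_1(1)^2+q_m$. So $\phi_1(1)^2<1/(2m)$ has probability at most $2\overline{q_m}$, and
\[
\overline{\eta_+(n)}\le2n\overline{q_n}+2\sum_{m\ge n}\sqrt{2m+2}\;\overline{q_m}\le Cn\lambda^n .
\]
This proves the $V=0$ part of Theorem 1.

{\em Constructing resonances.}---Take sites $x<u<v<y$ with $v-u=r$, and an energy $E$. We call the potentials other than $\varepsilon_u,\varepsilon_v$ the background. Let $h^\circ$ be $h$ with sites $u,v$ deleted, and let $G=(h^\circ-E)^{-1}$. For $j=u,v$ define
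\[
f_j=|j\rangle+G\big(|j-1\rangle+|j+1\rangle\big),\qquad \Sigma_j=f_j(j-1)+f_j(j+1).
\]
Thus $f_u$ vanishes on sites $\ge v$, and $f_v$ on sites $\le u$. The tunneling amplitude is $a=|G(u+1,v-1)|$. We tune
\begin{equation}\label{eq:tune}
\varepsilon_u=E+\Sigma_u,\qquad \varepsilon_v=E+\Sigma_v+\Delta,\qquad a\le\Delta\le2a .
\end{equation}

For a fixed background, the map $(E,\Delta)\mapsto(\varepsilon_u,\varepsilon_v)$ has Jacobian $1+\partial_E\Sigma_u\ge1$. It is at most $L$-to-one, because $E$ is an eigenvalue of $h$ restricted to $[1,v)$. Suppose that for each $E$ in a fixed interval we have a set of backgrounds of probability at least $p_0$, on which $a\ge a_0$ and the values (\ref{eq:tune}) lie in $[-w,w]$. The resulting samples then form an event $\Omega$ with
\begin{equation}\label{eq:prob}
{\rm Prob}(\Omega)\ge c\,p_0a_0/L .
\end{equation}

{\em Lemma 1} (resonant pair): Suppose $\|G\|\le C$ and $a\ll1$. Then $h$ has two eigenvalues within $O(a)$ of $E$, at least $ca$ apart, and no other within distance $c$ of $E$. Their orbitals are
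\[
\psi_+=\cos\theta\,\psi_u+\sin\theta\,\psi_v,\qquad \psi_-=-\sin\theta\,\psi_u+\cos\theta\,\psi_v,
\]
where $\psi_j=f_j/\|f_j\|+O(ra)$ are orthonormal, $|\theta|<\pi/4$, and $|\tan2\theta|=2a\|f_v\|/(\Delta\|f_u\|)+o(1)$.

To prove this, note that $(h-E)f_u=\pm a|v\rangle$ and $(h-E)f_v=\pm a|u\rangle+\Delta|v\rangle$, with $1\le\|f_j\|\le C$. For $u<j<v$, tridiagonality gives $G(u+1,j)G(j,v-1)=G(u+1,v-1)G(j,j)$, so $\langle f_u|f_v\rangle=O(ra)$. Hence $h$ has at least two eigenvalues within $O(a)$ of $E$. By interlacing with $h^\circ$, it has at most two within distance $c$. Project the normalized $f_j$ onto this eigenspace and orthonormalize to get $\psi_j$. In this basis, up to $o(a)$, the matrix $h-E$ has diagonal entries $0$ and $\Delta/\|f_v\|^2$ and off-diagonal entry $\pm a/(\|f_u\|\|f_v\|)$. Diagonalizing it gives the claim. Q.E.D.

The background will contain wells at $x$ and $y$. They bind orbitals $\phi_x,\phi_y$ of energies $E_x,E_y$, with $|\phi_x(x)|,|\phi_y(y)|\ge c$. In a Slater determinant of orthonormal functions, $\langle W\rangle$ is the sum over pairs of
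\[
W(f,\phi)=\sum_j\omega_j^2,\qquad \omega_j=f(j)\phi(j+1)-f(j+1)\phi(j).
\]
If $(hf)(j)=zf(j)$ and $(h\phi)(j)=z'\phi(j)$ at some site $j$, then $\omega_j-\omega_{j-1}=(z-z')f(j)\phi(j)$. Therefore
\begin{equation}\label{eq:wronski}
W(f,\phi)\ge\tfrac12(z-z')^2f(j)^2\phi(j)^2 .
\end{equation}

Fix the spectators $\Pi\in\{x,y,xy\}$, and write $\phi_{xy}=\phi_x\wedge\phi_y$. Let $e,e'$ be $\psi_u\wedge\phi_\Pi$ and $\psi_v\wedge\phi_\Pi$ in either order, and let $P$ project onto their span, which is invariant under $H_0$. Let $E_*$ be $E$ plus the spectator energies. Within this particle-number sector, put
\[
B=W^{1/2},\qquad \Gamma(z)=(1-P)(H_0-z)^{-1},\qquad T(z)=[V^{-1}+B\Gamma(z)B]^{-1},
\]
and set $\tau=\|Be\|^2$ and $F=\langle e|BT(E_*)B|e\rangle$.

{\em Lemma 2} (detuning): Suppose that
\begin{gather}
a+\|Be'\|^2\ll\tau\ll1,\label{eq:condA}\\
\|\Gamma(E_*)\|\le r^{10},\qquad \|T(E_*)\|\le r^{10},\qquad |F|\ge r^{-10}\tau .\label{eq:condB}
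\end{gather}
Then $H$ has eigenstates $\chi_j^\Pi=\psi_j\wedge\phi_\Pi+o(1)$ for $j=u,v$. The energy of each is at least $ca$ away from all other levels in its sector.

For the proof, consider the window $|z-E_*|\le r^{-40}$. There, Neumann series bound $\Gamma$, $T$, and their derivatives by powers of $r$. The block of $H-z$ on the range of $1-P$ has inverse $\Gamma-\Gamma BTB\Gamma$. Taking the Schur complement, $z$ is an eigenvalue of $H$ exactly when it is an eigenvalue of the $2\times2$ matrix
\[
M(z)=PH_0P+PBT(z)BP .
\]
The eigenstate is $(1-\Gamma BTB)$ applied to the eigenvector of $M(z)$, and the correction is $o(1)$ because $\|BP\|^2\le2\tau$.

Since $\|M'(z)\|\ll1$, each ordered eigenvalue of $M(z)$ equals $z$ exactly once in the window, at $z=E_*+O(r^{10}\tau)$. At both points, Eq.~(\ref{eq:condA}) gives $\|M(z)-E_*-F|e\rangle\langle e|\,\|\ll\tau$. Since $|F|\ge r^{-10}\tau$, the eigenvectors are $e+o(1)$ and $e'+o(1)$. The two levels are at least $|F|/2$ apart and at least $r^{-40}/2$ from all others. Q.E.D.

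Thus the pair is hybridized when it is alone, but not in the presence of a spectator. In particular,
\begin{equation}\label{eq:overlap}
|\langle\chi_j^y|b_y|\psi_\pm\rangle|=|\phi_y(y)\langle\psi_j|\psi_\pm\rangle|+o(1)\ge c,
\end{equation}
and likewise for $\chi_j^x$ and $c_x^\dagger$.

Let $J$ be Hermitian, with means $j_\pm$ in $\psi_\pm$ and standard deviation at most $\epsilon$ in each of $\psi_\pm,\chi_u^x,\chi_u^y$. If $j_0$ is its mean in $\chi_u^y$, then $\langle\chi_u^y|[J,b_y]|\psi_\pm\rangle$ equals $(j_0-j_\pm)\langle\chi_u^y|b_y|\psi_\pm\rangle$ up to $2\epsilon$. One of $|j_0-j_\pm|$ is at least $|j_+-j_-|/2$, and $\mathcal R_{\ge y}J$ commutes with $b_y$. The same argument applies at $x$, so
\begin{equation}\label{eq:key}
\|J-\mathcal R_XJ\|\ge c|j_+-j_-|-\epsilon
\end{equation}
whenever $X$ contains all sites $\ge y$ or all sites $\le x$. A conserved operator that distinguishes $\psi_+$ from $\psi_-$ must therefore reach both spectators.

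{\em Strong disorder.}---We now finish the proof of Theorem 1. Let $V>0$ and $|E+w/2|\le1$. Take the backgrounds with
\[
|\varepsilon_x+3w/4|\le1,\qquad |\varepsilon_y+5w/8|\le1,\qquad \varepsilon_j\in[0,w]\ \text{otherwise},
\]
which have probability $c2^{-L}$. Choose the distances
\[
y-v=d'=\lfloor\beta r/2\rfloor,\qquad u-x=d=\lfloor\beta d'\rfloor,\qquad \beta=\frac{\ln(w/10)}{\ln2w}.
\]

The hopping has norm at most 2. So $\|G\|\le9/w$, and $\varepsilon_u,\varepsilon_v$ lie within 2 of $-w/2$. Four low eigenvalues of $h$ lie within 4 of $-3w/4$, $-5w/8$, $-w/2$, $-w/2$, and all others are at least $-2$.

Apply Eq.~(\ref{eq:ratio}) and its mirror image to $f_u,f_v,\phi_x,\phi_y$. Away from the center of each function and within its support, $w/9+1\le|\varepsilon_k-z|\le2w-1$. By induction, each step away from the center multiplies the modulus by a factor between $1/(2w)$ and $9/w$. Thus $(2w)^{1-r}\le a\le(9/w)^{r-1}$, Lemma 1 applies, and
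\begin{equation}\label{eq:probstrong}
{\rm Prob}(\Omega)\ge c\,2^{-L}(2w)^{-r}/L .
\end{equation}

Since $(2w)^{-\beta}=10/w$, Eq.~(\ref{eq:wronski}) at the sites $y$ and $x$ gives
\[
W(\psi_v,\phi_y)\ge c(10/w)^r,\qquad W(\psi_u,\phi_x)\ge c(10/w)^{2d'} .
\]
Here replacing the normalized $f_j$ by $\psi_j$ changes $W^{1/2}$ only by $O(ra)$. Any two of $\psi_u,\psi_v,\phi_x,\phi_y$ whose centers are $k$ apart have $W\le Cr^2(9/w)^{2\min(k,r)}$. Hence Eq.~(\ref{eq:condA}) holds, with $e$ containing $\psi_v$ for $\Pi=y$ and $\psi_u$ for $\Pi=x,xy$.

In each case, all eigenstates of $H_0$ in the sector outside the range of $P$ are at least $w/8-24$ away from $E_*$. Those that contain an orbital other than the four low ones lie above $E_*$, and so contribute a bounded positive semidefinite operator to $B\Gamma(E_*)B$. The remaining ones contribute an operator of norm $\ll1$, by the upper bound on $W$. Thus $c\le T(E_*)\le2V$ for large $r$. This gives Eq.~(\ref{eq:condB}) for every $V>0$.

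For $\xi$, put $u=1$ and omit the well at $x$. Since $\|f_j\|^2<1.001$, Lemma 1 gives $\psi_+(1)^2>0.7$, so $\psi_+$ is orbital 1. Faithfulness gives $j_+=1$ and $j_-=0$ for $J^{(1)}$. By Eq.~(\ref{eq:key}), $\|J^{(1)}-\mathcal R_{>n}J^{(1)}\|\ge c$ for $n<y$.

For $\xi_+$, put $x=1$, so that $\phi_x$ is orbital 1. Since $\cos^2\theta>0.7$, faithfulness labels $\chi_u^\Pi$ by $\psi_+$ and the spectators, and $\chi_v^\Pi$ by $\psi_-$ and the spectators. Up to phases, $J_+^{(1)}$ therefore maps $\psi_+$ to $\chi_u^x$, and its adjoint maps $\chi_v^{xy}$ to $\chi_v^y$. Hence
\[
|\langle\chi_v^{xy}|[J_+^{(1)},b_y]|\psi_+\rangle|\ge|\langle\chi_v^y|b_y|\psi_+\rangle|-|\langle\chi_v^{xy}|b_y|\chi_u^x\rangle| .
\]
The first term is at least $c$ by Eq.~(\ref{eq:overlap}). The second is $o(1)$, because adding a particle cannot empty $\psi_u$. So $\|J_+^{(1)}-\mathcal R_{>n}J_+^{(1)}\|\ge c$ for $n<y$.

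In both cases take $L=2n$ and the smallest $r$ with $y>n$. Using $\|O\|_2\ge2^{-L/2}\|O\|$ and Eq.~(\ref{eq:probstrong}), the averaged reduction error is at least $c\,8^{-n}(2w)^{-r}/n$. It follows that
\begin{equation}\label{eq:explicit}
\frac1\xi\le\frac{\ln2w}{1+\beta/2}+\ln8,\qquad
\frac1{\xi_+}\le\frac{\ln2w}{1+\beta/2+\beta^2/2}+\ln8 .
\end{equation}
Because $1-\beta=\ln20/\ln2w$, this implies Eq.~(\ref{eq:thm1}). Q.E.D.

{\em Thermodynamic limit.}---For Theorem 2, the resonance must be embedded in a long chain whose eigenstates we do not control. We use the smallness of $S$ itself to decouple it.

Let $\Lambda=[u_-,u_+]$ with $u_\pm=u\pm6r$, and let $D=2^{|\Lambda|}$. Write $H_\Lambda$ for the Hamiltonian of $\Lambda$, $H_\partial$ for the two bonds joining it to the rest, and $Y^\Lambda=\mathcal R_{\Lambda^c}Y$. Let $\Omega$ be the event of the previous section for $H_\Lambda$, with both wells, and let $\psi_\pm,\chi_u^x,\chi_u^y$ be the corresponding eigenstates of $H_\Lambda$. Put $\sigma^2=S(u_-,u)+S(u,u_+)$. We claim that on $\Omega$, for a small constant $c_1$,
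\begin{equation}\label{eq:claim}
\sigma\le c_1a/D\quad\Longrightarrow\quad S(x,y)\ge c/D^2 .
\end{equation}

If a Hermitian $Y$ commutes with $H$, then $[H_\Lambda,Y^\Lambda]=-[H_\partial,Y]^\Lambda$, and $Y^\Lambda$ conserves particle number. By the level spacings in Lemmas 1 and 2, the standard deviation of $Y^\Lambda$ in each of the four states is at most
\begin{equation}\label{eq:dev}
C\sqrt D\,\|[H_\partial,Y]\|_2/a .
\end{equation}

Let $\kappa_i=\|[J^{(i)},n_u]\|_2$ and $\rho_i=\delta_{\le u_-}(J^{(i)})+\delta_{\ge u_+}(J^{(i)})$. Then $\|[H_\partial,J^{(i)}]\|_2\le C\rho_i$ and $\|J^{(i)}-J^{(i)\Lambda}\|_2\le\rho_i$. Also, $\kappa_i$ is bounded by both $\delta_{\le u}(J^{(i)})$ and $\delta_{\ge u}(J^{(i)})$, so $\sum_i\kappa_i\rho_i\le\sigma^2$. With $\mathcal I=\{i:\rho_i\le\kappa_i\}$ this gives
\[
\sum_{i\in\mathcal I}\rho_i^2\le\sigma^2,\qquad \sum_{i\notin\mathcal I}\kappa_i^2\le\sigma^2 .
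\]

Let $\mathcal PO$ be the average of $KOK$ over the group of unitaries $K$ generated by $1-2J^{(i)}$, $i\in\mathcal I$. It keeps the matrix elements between eigenstates whose labels agree on $\mathcal I$. Comparing matrix elements in the eigenbasis shows that
\begin{equation}\label{eq:pinch}
\max\Big\{\|O-\mathcal PO\|_2^2,\ \tfrac14\|[K,O]\|_2^2\Big\}\le\sum_{i\in\mathcal I}\|[J^{(i)},O]\|_2^2 .
\end{equation}

Let $Y$ be the diagonal part of $n_u$ in the eigenbasis of $H$. By completeness, the same comparison gives $\|\mathcal Pn_u-Y\|_2^2\le\sum_{i\notin\mathcal I}\kappa_i^2\le\sigma^2$. Since $[H_\partial,n_u]=0$, Eq.~(\ref{eq:pinch}) gives $\|[H_\partial,Kn_uK]\|_2\le C\sigma$, and hence $\|[H_\partial,Y]\|_2\le C\sigma$. By Eq.~(\ref{eq:dev}),
\[
|\langle\psi_+|(\mathcal Pn_u)^\Lambda|\psi_-\rangle|\le C\sqrt D\,\sigma/a,
\qquad\text{whereas}\qquad
|\langle\psi_+|n_u|\psi_-\rangle|\ge c .
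\]
So under the hypothesis of Eq.~(\ref{eq:claim}), the operator $O=|\psi_+\rangle\langle\psi_-|\otimes I$ has normalized inner product at least $c/D$ in modulus with $n_u-\mathcal Pn_u$. As $\mathcal P$ is an orthogonal projection, $\|O-\mathcal PO\|_2\ge c/D$.

Let $\Delta_i=|j_+-j_-|$ for $J^{(i)\Lambda}$, and let $\epsilon_i=C\sqrt D\rho_i/a$ be its bound from Eq.~(\ref{eq:dev}). Then $\|[J^{(i)},O]\|_2\le D^{-1/2}(\Delta_i+C\epsilon_i)$ and $\sum_{\mathcal I}\epsilon_i^2\le Cc_1^2/D$. For small $c_1$, Eq.~(\ref{eq:pinch}) therefore forces $\sum_{\mathcal I}\Delta_i^2\ge c/D$.

Reduction to $\Lambda$ cannot increase $\delta_X$. By Eq.~(\ref{eq:key}), both $\delta_{\le x}(J^{(i)})$ and $\delta_{\ge y}(J^{(i)})$ are thus at least $D^{-1/2}\max\{c\Delta_i-\epsilon_i,0\}$. Summing the products proves Eq.~(\ref{eq:claim}).

Markov's inequality and Eq.~(\ref{eq:probstrong}), applied to $\Lambda$, now give
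\[
r^{-1}(2w)^{-r}\le CD^3\Big[\,\overline{S(x,y)}+(2w)^{2r}\,\overline{\sigma^2}\,\Big]
\]
uniformly in $L$. Let $L\to\infty$ and then $r\to\infty$. Since $D=2^{12r+1}$, at least one of
\[
(1+\beta/2+\beta^2/2)/\zeta\le\ln2w+36\ln2,\qquad 6/\zeta\le3\ln2w+36\ln2
\]
holds. Either one implies Theorem 2. Q.E.D.

{\em Arbitrary disorder.}---We prove Theorem 3 in five steps. The operator in Step 2 is a standard tool for random matrix products \cite{BL85}.

{\em Step 1} (the bound at $V=0$): Let $\mathbf t$ be a unit vector. If its first component is not small, the ratio of the components of $A_1\mathbf t$ is uniform on a bounded interval. Otherwise this happens one step later. So for $n=2,3$ the direction of $A_n\mathbf t$ has a density bounded uniformly in $\mathbf t$ and $E$. Also, $\int\|A\mathbf t\|^{-s}d\mathbf t\le C\|A\|^{-s}$ for $s<1$. It follows that $Z_n\le\overline{\|A_n\mathbf t\|^{-s}}\le CZ_n$, and hence $Z_nZ_k\le Z_{n+k}\le CZ_nZ_k$. Therefore
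\begin{equation}\label{eq:Z}
c\,e^{-n\gamma_E(s)}\le Z_n(s)\le e^{-n\gamma_E(s)}
\end{equation}
uniformly in $E$, and $\gamma_E(s)$ is continuous in $E$.

The product in Eq.~(\ref{eq:Q}) equals $f(j)/f(i)$ for a solution $f$ of the eigenvalue recursion. Averaging $|f(i)|^{-s}$ over $\varepsilon_{i+1}$ gives at most $C\|(f(i+1),f(i+2))\|^{-s}$. Thus $\overline{Q(i,j)}\le Ce^{-\gamma(s)(j-i)}$, and Eq.~(\ref{eq:S0}) gives $\zeta_\infty(0)\le1/\gamma(3/4)$.

{\em Step 2} (strict monotonicity): Since $\|A_n\|\ge1$, $\gamma_E$ is nonnegative and nondecreasing. On square-integrable functions of the direction, define
\[
(\mathcal L_s\Phi)(\mathbf t)=\overline{\|A_3\mathbf t\|^{-s}\,\Phi(A_3\mathbf t/\|A_3\mathbf t\|)} .
\]
This is an entire family of operators with bounded kernels. For $0<s<1$ the kernel is nonnegative, so $\|\mathcal L_s^{k+2}\|\le C\langle1|\mathcal L_s^k|1\rangle\le C\|\mathcal L_s^k\|$. By Step 1 the spectral radius is $e^{-3\gamma_E(s)}$. It is an eigenvalue, as is the nonzero spectral radius of any compact positivity-preserving operator \cite{KR48}.

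Suppose $\gamma_E$ were constant on an interval. By the analytic Fredholm theorem \cite{RS80}, a nonzero number is an eigenvalue of an entire compact family either on a discrete set or everywhere. So a fixed positive number would be an eigenvalue of $\mathcal L_s$ for all complex $s$. However, $A_3\mathbf t$ has a density in the plane, as one sees by varying the last two potentials. By the Riemann-Lebesgue lemma and dominated convergence, the Hilbert-Schmidt norm of $\mathcal L_s$ tends to zero as $s\to i\infty$, a contradiction. Hence each $\gamma_E$ is strictly increasing. Since the minimum over $E$ is attained, $0<\gamma(1/2)<\gamma(3/4)$.

{\em Step 3} (the background): Fix a small $\nu>0$ and $|E_0|<w+2$ with $\gamma_{E_0}(1/2)<\gamma(1/2)+\nu/2$.

On some closed interval of potentials inside $(-w,w)$, the transfer matrix is conjugate to a rotation whose angle varies with the potential. For a large fixed $k$, its $k$th power therefore takes any direction to any other, for some potential in that interval. By continuity, $k$ random sites do the same to a prescribed accuracy with probability bounded below, with potentials bounded away from $-w$. We call such a stretch a connector.

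Next take $\ell$ large, and sort the blocks of $\ell$ sites by the integer part of $\ln\|A_\ell\|$. There are $O(\ell)$ classes. By Eq.~(\ref{eq:Z}), one class $\mathcal B$, with integer part $\mu\ell$, satisfies
\begin{equation}\label{eq:block}
{\rm Prob}(\mathcal B)\ge e^{[\mu/2-\gamma(1/2)-\nu]\ell}.
\end{equation}
Equation (\ref{eq:Z}) at $s=3/4$ then gives $\mu/4\ge\gamma(3/4)-\gamma(1/2)-\nu-1/\ell$. So $\mu$ stays bounded away from zero as $\nu\to0$. We restrict $E$ to an interval around $E_0$ on which the block norms change by at most a factor 2.

We fill $(u,v)$ from the left, then $[1,u)$ from the left and $(v,L]$ from the right. The outer segments begin with wells of $2m+1$ sites, centered at $x=m+1$ and $y=L-m$ and specified in Step 4. In each segment, number the sites in the order of filling, let $f$ be the solution vanishing just before the start, and put $\mathbf f_j=(f(j+1),f(j))$.

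We alternate connectors and blocks from $\mathcal B$. Each connector turns $\mathbf f_j$ to within $\pi/4$ of the most expanded direction of the next block. A last connector keeps the final ratio $f(j)/f(j+1)$ bounded. In the outer segments this ratio is a summand of $\Sigma_u$ or $\Sigma_v$, and we choose it so that $|E+\Sigma_u|,|E+\Sigma_v|\le w/2$. For large $\ell$ and $i\le j$,
\[
c\,e^{(\mu-\nu)(j-i)}\le\|\mathbf f_j\|/\|\mathbf f_i\|\le Ce^{(\mu+\nu)(j-i)} .
\]

Let $\tilde f$ be the solution that vanishes just after the end of the segment and has unit Wronskian with $f$. Write its vector as $t_j\mathbf f_j+\mathbf f_j^\perp/\|\mathbf f_j\|^2$. One step changes $t_j$ by $O(\|\mathbf f_j\|^{-2})$, and the bounded final ratio gives $t_j=O(\|\mathbf f_j\|^{-2})$ at the end. Summing backwards yields $\tilde f(j)=O(1/\|\mathbf f_j\|)$. Since $|G(i,j)|=|f(i)\tilde f(j)|$ for $i\le j$, we obtain, with $d=y-v=u-x$,
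\begin{equation}\label{eq:green}
|G(i,j)|\le Ce^{-(\mu-\nu)|i-j|},\qquad a\ge c\,e^{-(\mu+\nu)r},\qquad |f_v(y)|+|f_v(y-1)|\ge c\,e^{-(\mu+\nu)d},
\end{equation}
and likewise for $f_u$ at $x$. Lemma 1 thus applies.

We take the largest available $d$ with $2(\mu+\nu)d\le(\mu-2\nu)r$. Then $y-x=2r[1-O(\nu)]$ and $L=O(r)$. There are at most $2r/\ell$ blocks, and for large $\ell$ the connector before each has conditional probability at least $e^{-\nu\ell}$. By Eq.~(\ref{eq:block}), the quantities in Eq.~(\ref{eq:prob}) satisfy
\begin{equation}\label{eq:cost}
p_0a_0\ge c\,e^{-[2\gamma(1/2)+5\nu]r},
\end{equation}
in which $\mu$ has canceled.

{\em Step 4} (the wells): The quadratic form of $h+2+w$ is at least $\sum_j[f(j+1)-f(j)]^2+\sum_j(\varepsilon_j+w)f(j)^2$. Outside the wells, cut the chain into pieces of bounded length that each contain a connector. On each piece this form is at least $b_0\|f\|^2$ for some $b_0>0$. Put $\varepsilon_0=-w+b_0$, with $b_0$ so small that $\varepsilon_0-2$ lies below our interval of $E$.

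In the wells, take all potentials within $\nu'$ of $\varepsilon_0$, except for $\varepsilon_0-b$ at the center. Here $b$ is near $b_0/3$ at $x$ and near $2b_0/3$ at $y$. With both centers raised to $\varepsilon_0$ we would have $h\ge\varepsilon_0-2-\nu'$. So $h$, or any restriction of it, has at most one eigenvalue below that value for each center it contains.

For large $m$ and small $\nu'$, comparing moments shows that the spectral measures at a center and its neighbors are weakly close to those of an infinite uniform chain with one impurity. The latter consist of an atom at $\varepsilon_0-\sqrt{4+b^2}$ and a continuous band. Hence $h$ has two bound states with $|E_x-E_y|\ge c$, and
\begin{equation}\label{eq:well}
|\phi_y(y)|,\ |\phi_y(y-1)|\ge c,\qquad \phi_\alpha(y)^2\le\tfrac14\phi_y(y)^2\quad(\alpha\ne y).
\end{equation}
Moreover, $E_y$ is at distance at least $c$ from the spectra of $h$ restricted to $[1,y)$ and to $[1,v)$.

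At such a distance from the spectrum, resolvent elements decay exponentially, by the Combes-Thomas bound \cite{AW15}. So $|\phi_y(j)|\le Ce^{-c|y-j|}$, and $|\phi_y(j)|\le C|\phi_y(v)|e^{-c(v-j)}$ for $j<v$. Using Eq.~(\ref{eq:green}), and Eq.~(\ref{eq:wronski}) at the sites $v$, $y-1$, and $y$, we find
\[
W(f_u,\phi_y)\ll\phi_y(v)^2,\qquad c\big[\phi_y(v)^2+e^{-2(\mu+\nu)d}\big]\le W(f_v,\phi_y)\ll1 .
\]
Since $a\ll e^{-2(\mu+\nu)d}$, Eq.~(\ref{eq:condA}) holds for $\Pi=y$. The case $\Pi=x$ is the mirror image.

{\em Step 5} (accidental cancellations): By the resolvent identity, Eq.~(\ref{eq:green}) survives with other constants when $(\varepsilon_x,\varepsilon_y)$ moves in a square of small fixed size. Over this square and the range of $\Delta$, the values (\ref{eq:tune}) change only by amounts $\ll1$. We may therefore freeze them when estimating gaps of order $r^{-3}$.

By Eq.~(\ref{eq:well}) and the Hellmann-Feynman formula, $\partial(E_y-E_\alpha-E_{\alpha'})/\partial\varepsilon_y\ge c$ for $\alpha,\alpha'\ne y$. There are $O(r^2)$ such pairs, so discarding a fraction $O(1/r)$ of the square keeps all their energies at least $r^{-3}$ from $E+E_y$. Pairs that contain $\phi_y$ are controlled by Lemma 1. Doing the same at $x$, we get $\|\Gamma(E_*)\|\le r^3$ for $\Pi=x,y$, and Eq.~(\ref{eq:cost}) still holds.

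Nothing so far depends on $V$. Let $1/V$ range over a compact interval. For two particles $B$ has rank $L-1$, so $T(E_*)$ has at most $L$ poles in $1/V$. Hence $\|T(E_*)\|>r^{10}$ only on a set of measure $O(r^{-9})$. Between poles, $F/\tau$ decreases in $1/V$ at the rate $\|TBe\|^2/\tau\ge cr^{-6}$. Thus Eq.~(\ref{eq:condB}) fails only on a set of $1/V$ of measure $O(r^{-3})$.

By Fubini's theorem, the values of $1/V$ for which it fails on more than half of our parameters ($E$, $\Delta$, background) also have measure $O(r^{-3})$. By the Borel-Cantelli lemma, almost every $V$ avoids these sets for all large $r$. For such $V$, Lemma 2 holds for $\Pi=x,y$ with probability at least $cr^{-1}e^{-[2\gamma(1/2)+5\nu]r}$.

On that event, some member of any complete set distinguishes $\psi_+$ from $\psi_-$, so $S_\infty(x,y)\ge c$ by Eq.~(\ref{eq:key}). Letting $r\to\infty$, and then $\nu\to0$ along a sequence, gives $1/\zeta_\infty(V)\le\gamma(1/2)$. Q.E.D.

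{\em Conclusion.}---We have proved the discontinuity at zero interaction that He and Lu observed, with asymptotic factors of at least $3/2$ for the edge LIOM and $2$ for its raising operator. For the two-sided length, no choice of LIOM avoids the jump. The interaction strength enters our bounds only through prefactors and the distance at which they set in, which is why the effect survives as $V\to0$.

Our results for $V\ne0$ are lower bounds on lengths. We do not prove that these lengths are finite, or that the factors $3/2$ and $2$ are sharp. The constants in Theorems 1 and 2 are also crude. For example, Eq.~(\ref{eq:explicit}) guarantees a jump of both $\xi$ and $\xi_+$ for $w\ge10^{10}$, and it uses chains whose length is proportional to $n$. At the value $w=32$ studied in Ref.~\cite{He16}, the jump is established only in the form of Theorem 3.

\begin{thebibliography}{99}
\bibitem{Basko06} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. (N.Y.) {\bf 321}, 1126 (2006).
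\bibitem{Gornyi05} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. {\bf 95}, 206603 (2005).
\bibitem{Serbyn13} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. {\bf 111}, 127201 (2013).
\bibitem{Huse14} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B {\bf 90}, 174202 (2014).
\bibitem{Imbrie16} J. Z. Imbrie, J. Stat. Phys. {\bf 163}, 998 (2016).
\bibitem{Borgnia26} D. S. Borgnia {\it et al.}, arXiv:2612.43760.
\bibitem{LLA26} {\em A Proof of Many-Body Localization from the Limited Level Attraction Assumption}, arXiv:2612.37679.
\bibitem{DeRoeck24} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{He16} R.-Q. He and Z.-Y. Lu, arXiv:1606.09509.
\bibitem{Varma19} V. K. Varma, A. Raj, S. Gopalakrishnan, V. Oganesyan, and D. Pekker, arXiv:1901.02902.
\bibitem{Peng19} P. Peng, Z. Li, H. Yan, K. X. Wei, and P. Cappellaro, Phys. Rev. B {\bf 100}, 214203 (2019).
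\bibitem{Colbois24} J. Colbois, F. Alet, and N. Laflorencie, arXiv:2403.09608.
\bibitem{Jiang25} J. K. Jiang, F. M. Surace, and O. I. Motrunich, arXiv:2507.03115.
\bibitem{Sirker26} J. Sirker, arXiv:2606.07774.
\bibitem{Mott70} N. F. Mott, Philos. Mag. {\bf 22}, 7 (1970).
\bibitem{Gopalakrishnan15} S. Gopalakrishnan {\it et al.}, Phys. Rev. B {\bf 92}, 104202 (2015).
\bibitem{Serbyn13slow} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. {\bf 110}, 260601 (2013).
\bibitem{Gornyi17} I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) {\bf 529}, 1600360 (2017).
\bibitem{Ha23} H. Ha, A. Morningstar, and D. A. Huse, arXiv:2301.04658.
\bibitem{Aizenman94} M. Aizenman, Rev. Math. Phys. {\bf 6}, 1163 (1994).
\bibitem{AW15} M. Aizenman and S. Warzel, {\em Random Operators} (American Mathematical Society, Providence, 2015).
\bibitem{BL85} P. Bougerol and J. Lacroix, {\em Products of Random Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985).
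\bibitem{KR48} M. G. Krein and M. A. Rutman, Usp. Mat. Nauk {\bf 3}(1), 3 (1948).
\bibitem{RS80} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics I} (Academic Press, New York, 1980), Theorem VI.14.
\end{thebibliography}

\end{document}
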